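# Hecke Correspondences and the Mother Function for $T^*Gr(k,n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=T^*Gr(k,n)$ with $n\ge 2k$, and let $X'$ be its 3d mirror quiver variety. Rimányi, Smirnov, Varchenko and Zhou proved that the elliptic stable envelopes of $X$ and $X'$ are restrictions of one holomorphic class on $X\times X'$, the Mother function. We give a short proof of this theorem. Divisors in $X'$ that are $\mathbb P^1$-bundles yield a two-term recursion for the stable envelopes of $X'$, and the axioms for the stable envelopes of $X$ are read off from it. The proof uses no explicit formula for stable envelopes, no addition formula for theta functions, no difference equations and no other case of mirror symmetry.

## 1. Introduction

### 1.1. Mirror pairs and elliptic stable envelopes

Three-dimensional mirror symmetry pairs symplectic varieties so that their torus fixed points correspond, while equivariant and Kähler parameters trade places. The elliptic stable envelopes of Aganagic and Okounkov [AO] depend on both kinds of parameters. It was predicted in [AO] that, for a mirror pair, they come from a single class on the product.

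The prediction was confirmed in [RSVZ1] for the following pair. Fix $1\le k\le n/2$, let $X=T^*Gr(k,n)$, and let $X'$ be the Nakajima variety of type $A_{n-1}$ with dimension and framing vectors
$$
\mathsf v_c=\min(c,k,n-c),\qquad \mathsf w_c=\delta_{c,k}+\delta_{c,n-k}.
$$
These varieties carry actions of tori $\mathsf T$ and $\mathsf T'$. On both sides we label the fixed points by subsets $p=\{p_1<\dots<p_k\}$ of $\{1,\dots,n\}$. The parameters are identified by (4) below.

### 1.2. Comparison of the two stable envelopes

Write $T_{q,p}=\operatorname{Stab}(q)|_p$ and $T'_{p,q}=\operatorname{Stab}'(p)|_q$ for the restriction matrices of $X$ and $X'$. The most concrete form of the symmetry is the following.

**Corollary 1** ([RSVZ1]). *For all $p$ and $q$ we have $T_{p,p}\,T'_{p,q}=T'_{q,q}\,T_{q,p}$.*

The two sides are components of the normalized envelopes
$$
\mathbf{Stab}'(p)=T_{p,p}\operatorname{Stab}'(p),\qquad \mathbf{Stab}(q)=T'_{q,q}\operatorname{Stab}(q),
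$$
which are sections of line bundles $\mathfrak M'(p)$ and $\mathfrak M(q)$. The corollary is the restriction to fixed points of the main theorem.

**Theorem 1** ([RSVZ1]). *There is a line bundle $\mathfrak M$ on $\mathrm{Ell}_{\mathsf T\times\mathsf T'}(X\times X')$ with a holomorphic section $\mathfrak m$ such that, for every $p$, the pair $(\mathfrak M,\mathfrak m)$ restricts to $(\mathfrak M(p),\mathbf{Stab}(p))$ on $X\times\{p\}$ and to $(\mathfrak M'(p),\mathbf{Stab}'(p))$ on $\{p\}\times X'$.*

The difficulty is that $X'$ is in general not a GKM variety, so its elliptic cohomology is glued in a complicated way. However, every wall along which gluing occurs is irreducible and passes through the origin of the parameter space. Near the origin, elliptic cohomology is ordinary equivariant cohomology. This lets us deduce a recursion for $\mathbf{Stab}'$ from the localization formula on $\mathbb P^1$ (Proposition 1). Two short inductions then verify the axioms on $X$, and Hartogs' theorem produces $\mathfrak m$.

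From [RSVZ1] we take only the setting. The external inputs are the existence of $\operatorname{Stab}'$ and the general properties of elliptic cohomology [AO], the GKM description of the Grassmannian [GKM], and basic facts about quiver varieties and attracting sets [MO, N].

### 1.3. Relation to earlier work

The original proof also checks the axioms for $X$ on the matrix $T'$. It does so through an abelianization formula, cancellations in sums over trees, and the singularities of quantum difference equations. Dinkins [Di1, Di2] approaches the duality through vertex functions. Botta and Rimányi [BR] proved Corollary 1 for all type A bow varieties. They resolve branes to reduce to the full flag variety, which was treated in [RSVZ2, RW2].

The idea that reflections of Kähler parameters give a recursion mirror to the $R$-matrix comes from that flag variety case. Our operator $R_c$ is modelled on the elliptic Demazure–Lusztig operator of Rimányi and Weber [RW1]; see also [LZZ]. Its coefficients are those of Felder's dynamical $R$-matrix, as in [FRV].

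The divisors we use are Nakajima's Hecke correspondences [N]. Danilenko [Da], following Su, used them to obtain a recursion for the cohomological stable envelopes of slices in the affine Grassmannian of $PSL_2$. Lemma 2 is the uniqueness argument of [FRV], and Lemma 7 adapts the rigidity argument of [AO].

The contributions of this paper are the reduction to the origin, the derivation of all axioms on $X$ from the recursion on $X'$, and the direct proof that $\mathfrak m$ is holomorphic.

## 2. Background on equivariant elliptic cohomology

### 2.1. Theta functions

All parameters are written additively. Let $E=\mathbb C/(\mathbb Z+\tau\mathbb Z)$, and let $\theta$ be the odd Jacobi theta function, which has simple zeros at the lattice points.

Let $Q(x)=\langle x,x\rangle$ for an integral symmetric bilinear form on $\mathbb Z^N$. A meromorphic function on $\mathbb C^N$ has *type* $Q$ if, for all $m\in\mathbb Z^N$,
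$$
f(x+m)=(-1)^{Q(m)}f(x),\qquad f(x+\tau m)=(-1)^{Q(m)}e^{-\pi i\tau Q(m)-2\pi i\langle m,x\rangle}f(x).
$$
Such functions are the meromorphic sections of a line bundle $\mathcal L(Q)$ on $E^N$. Types add under multiplication, and $\theta(\chi)$ has type $\chi^2$ for an integral linear form $\chi$. We write $Q(f)$ for the type of $f\neq0$. For a virtual bundle $V$, we write $Q(V)$ for the signed sum of the squares of its Chern roots.

We call $f$ *holomorphic in* a variable if its polar divisor does not depend on that variable.

**Lemma 1.** *Let $f$ be holomorphic in a coordinate $x$ and have type $2x\ell+Q_0$, where $\ell\ne0$ and $Q_0$ do not involve $x$. Then $f=0$.*

*Proof.* For generic values of the other variables, $f$ is a holomorphic section of a nontrivial line bundle of degree zero on $E$. ∎

### 2.2. Extended elliptic cohomology

Let $S$ be one of our varieties, with torus $\mathsf T$. Its extended elliptic cohomology $\mathsf E_{\mathsf T}(S)$ is a scheme over a power $\mathcal B$ of $E$, whose coordinates are the equivariant and Kähler parameters. The *walls* of $S$ are the divisors $\chi=0$ in $\mathcal B$, where $\chi$ is a tangent weight at a fixed point. We use three facts from [AO, Section 2].

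**(E1)** The map $\mathsf E_{\mathsf T}(S)\to\mathcal B$ is finite and flat. Sections of a line bundle on $\mathsf E_{\mathsf T}(S)$ are therefore sections of a vector bundle on $\mathcal B$. By Hartogs' theorem, holomorphic sections extend across subsets of $\mathcal B$ of codimension two.

**(E2)** Away from the walls, $\mathsf E_{\mathsf T}(S)$ is a disjoint union of copies of the base, one for each fixed point. A section is determined by its components on these copies.

**(E3)** Near the origin of $\mathcal B$, the structure sheaf is $H^\bullet_{\mathsf T}(S)\otimes_{H^\bullet_{\mathsf T}(\mathrm{pt})}\mathcal O^{\rm an}_{\mathcal B}$. This is compatible with restriction to invariant open subsets of $S$.

Our line bundles are products of Thom bundles, Poincaré bundles and bundles from $\mathcal B$. Each is of the form $\mathcal L(G)$ for a quadratic form $G$ in the tautological Chern roots and the parameters. Its component at $p$ is $\mathcal L(G_p)$, where $G_p$ is obtained by substituting the weights at $p$ for the roots.

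Writing sections as functions of the roots trivializes $\mathcal L(G)$ near the origin. There, by (E3), the components of a holomorphic section are the fixed point restrictions of a cohomology class with holomorphic coefficients.

## 3. The stable envelope of $X$

### 3.1. Fixed points and line bundles

The equivariant parameters of $X$ are $u_1,\dots,u_n,h$, and the Kähler parameter is $z$. Let $\mathcal V$ be the tautological subbundle of the trivial bundle $\mathcal W$ with weights $-u_1,\dots,-u_n$. At $p$ the weights of $\mathcal V$ are $-u_i$, $i\in p$. The polarization $T^{1/2}X$ is $\mathcal W^*\otimes\mathcal V-\mathcal V^*\otimes\mathcal V$ twisted by the weight $-h$, and the chamber is $(1,2,\dots,n)$. Put $|p|=\sum_l p_l$.

In the next formulas, $i$ runs over $p$ and $j$ over its complement. The weights of $T^{1/2}X$ at $p$ are $u_j-u_i-h$. Set
$$
F_p=\prod_{i>j}\theta(u_j-u_i-h),\qquad D_p=F_p\prod_{i<j}\theta(u_j-u_i),\qquad G=Q(T^{1/2}X)-2z\,c_1(\mathcal V).
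$$
Then
$$
A_p:=G_p-Q(D_p)=2z\sum_{i\in p}u_i+\sum_{i<j}\bigl(2h(u_i-u_j)+h^2\bigr).\tag{1}
$$

The envelope $\operatorname{Stab}(q)$ is a section of $\mathcal L(G)$ twisted by a bundle from the base. Its diagonal value $D_q$ forces this twist to be $\mathcal L(-A_q)$.

### 3.2. Definition and uniqueness

By [GKM], holomorphic components form a holomorphic section over $\mathsf E_{\mathsf T}(X)$ exactly when those at $p$ and $(ij)p$ agree on $u_i=u_j$, for all $p$ and all transpositions $(ij)$. The definition of [FRV], which is the one adopted in [RSVZ1], thus reads as follows.

**Definition 1.** The components $T_{q,p}$ of $\operatorname{Stab}(q)$ satisfy:

1. $T_{q,p}$ has type $G_p-A_q$, and $T_{q,q}=D_q$;
2. $T_{q,p}/F_p$ is holomorphic in $u_1,\dots,u_n$;
3. $T_{q,p}=T_{q,(ij)p}$ on $u_i=u_j$.

**Lemma 2.** *These conditions have at most one solution.*

*Proof.* Let $(f_p)$ be a nonzero difference of two solutions. Choose $p$ with $f_p\ne0$ and $|p|$ maximal. Then $p\ne q$. By condition 3, $f_p$ vanishes on $u_i=u_j$ whenever $i\in p$, $j\notin p$ and $i<j$. Together with condition 2, this makes $f_p/D_p$ holomorphic in $u$.

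The type of $f_p/D_p$ is $A_p-A_q$. By (1), Lemma 1 applies to the variable $u_i$ for any $i\in p\setminus q$. So $f_p=0$, a contradiction. ∎

## 4. The stable envelope of $X'$

### 4.1. The quiver variety and its fixed points

A point of $X'$ is an isomorphism class of framed representations $(V_1,\dots,V_{n-1})$ of the doubled quiver that satisfy the moment map equations and are generated by the images of the framing. The framing lines $W^{(1)},W^{(2)}$ sit at the vertices $k,n-k$ and have weights $a_1,a_2$. The remaining equivariant parameter is $h'$, and the Kähler parameters are $z_1,\dots,z_{n-1}$.

Put $V_0=V_n=0$. We have $\dim X'=2k$ and
$$
\mathsf v_{c-1}+\mathsf v_{c+1}+\mathsf w_c=2\mathsf v_c.\tag{2}
$$
In terms of the tautological bundles $\mathcal V_c$, the polarization is
$$
T^{1/2}X'=\operatorname{Hom}(W^{(1)},\mathcal V_k)+\operatorname{Hom}(\mathcal V_{n-k},W^{(2)})+\sum_c\operatorname{Hom}(\mathcal V_c,\mathcal V_{c+1})-\sum_c\operatorname{End}(\mathcal V_c).
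$$
The tangent bundle is the sum of $T^{1/2}X'$ and its dual twisted by $-h'$.

A fixed point is a direct sum of two representations, each generated by one framing line. Their bases are the boxes of a Young diagram $\lambda$ in the $k\times(n-k)$ rectangle and of its complement $\bar\lambda$. The arrows move boxes away from the respective corners of the rectangle, and the maps to the framing vanish.

If the row lengths of $\lambda$ are $\lambda_1\ge\dots\ge\lambda_k$, the label $q$ of the fixed point is given by $q_l=\lambda_{k+1-l}+l$. The space $V_c$ has one weight for each $l\in\{1,\dots,k\}$ with $l\le c<n-k+l$, namely
$$
x_{c,l}=\begin{cases}a_1+(k-l)h', & c<q_l,\\ a_2+(n-k+l-c)h', & c\ge q_l.\end{cases}\tag{3}
$$

### 4.2. Identification of parameters

Let $\epsilon_c$ equal $1$ for $c<k$, equal $0$ for $k\le c\le n-k$, and equal $-1$ for $c>n-k$. The identification of [RSVZ1] is
$$
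a_1-a_2=z+(k-1)h,\qquad h'=-h,\qquad z_c=u_c-u_{c+1}+\epsilon_ch.\tag{4}
$$
Scalars in the framing tori act trivially. We therefore set $a_2=0$. One of the $u_i$ is likewise redundant, but we keep it for symmetry. Both varieties then have the base $\mathcal B=E^{n+2}$, with coordinates $(u,z,h)$.

Put $d_c=c_1(\mathcal V_c)$ and $\omega_l(q)=z+(n-k+2l-q_l)h$. In parallel with Section 3.1, set
$$
D'_q=\prod_{l=1}^k\theta(-\omega_l(q)),\qquad G'=Q(T^{1/2}X')+2\sum_cz_cd_c,\qquad A'_q=G'_q-Q(D'_q).
$$

*Remark.* The functions $D'_q$ and $D_q$ are the prefactors $\Theta_{\bf q}$ and $\Theta'_\lambda$ of [RSVZ1]. Our conventions on $X$ are those of the explicit formula for $\operatorname{Stab}$ given there. Two auxiliary displays in that paper deviate from this formula: $\mathcal U_{\bf p,q}$ has $z$ inverted, and the exponent in $\Theta_{\bf p}$ omits the term corresponding to our $2l$.

### 4.3. Quasiperiods

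Fix a vertex $c$. Let $s_c$ be the transposition $(c,c+1)$, acting on subsets and on $u$, and put $t=u_c-u_{c+1}$. With $\alpha_c=\delta_{c,k}a_1+\delta_{c,n-k}a_2$, define
$$
\xi_c=d_{c-1}-2d_c+d_{c+1}+\alpha_c-(1+\epsilon_c)h\ \in H^2_{\mathsf T'}(X').
$$
We write $\xi_c(q)$ and $d_c(q)$ for restrictions to $q$.

**Lemma 3.** *(a) We have*
$$
\xi_c(q)=\begin{cases}-h, & s_cq=q,\\ \omega_l(q)-h, & c=q_l,\ c+1\notin q,\\ -\omega_l(q), & c\notin q,\ c+1=q_l.\end{cases}
$$

*(b) If $s_cq\ne q$, then $d_c(s_cq)-d_c(q)=\xi_c(q)$ and $G'_{s_cq}-G'_q=2(t-h)\,\xi_c(q)$.*

*(c) The form $G'_q(s_cu)-G'_q(u)-2t\,\xi_c(q)$ does not depend on $q$.*

*Proof.* Use (3) to define $x_{c,l}$ for all $0\le c\le n$, and put $\tilde d_c=\sum_{l=1}^kx_{c,l}$. Then
$$
\tilde d_c-d_c=\sum_{c<l\le k}\bigl(a_1+(k-l)h'\bigr)+\sum_{1\le l\le c-n+k}\bigl(a_2+(n-k+l-c)h'\bigr).
$$
The second difference in $c$ of the right side is $\alpha_c+\epsilon_ch'$. Hence $\xi_c(q)=\tilde d_{c-1}-2\tilde d_c+\tilde d_{c+1}-h$. By (3) and (4), the increment $x_{c,l}-x_{c-1,l}$ is $0$ for $c<q_l$, is $h-\omega_l(q)$ for $c=q_l$, and is $h$ for $c>q_l$. This gives (a), and also the first formula of (b).

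When $Q(T^{1/2}X')$ is expanded, the sum of the squares of the roots of $\mathcal V_c$ has coefficient zero by (2). What remains is
$$
G'=k(a_1^2+a_2^2)+2\sum_cd_c\,(d_c-d_{c+1}-\alpha_c+z_c).
$$
Passing from $q$ to $s_cq$ changes only $d_c$, by $\xi=\xi_c(q)$. So $G'$ changes by
$$
2\xi\,(\xi+2d_c-d_{c-1}-d_{c+1}-\alpha_c+z_c)=2\xi\,(t-h).
$$
Finally, $s_c$ subtracts $2t$ from $z_c$ and adds $t$ to $z_{c\pm1}$. This adds $2t(d_{c-1}-2d_c+d_{c+1})$ to $G'$, which proves (c). ∎

**Lemma 4.** *The form $\Phi=-A_q-A'_q$ does not depend on $q$.*

*Proof.* It suffices to compare $q$ with $r=s_cq$ when $c=q_l$ and $c+1\notin q$. Put $\xi=\xi_c(q)$, so that $\omega_l(r)=\xi$ and $\omega_l(q)=\xi+h$.

In passing from $q$ to $r$ in (1), the pair $(c,c+1)$ disappears. The $l-1$ pairs $(i,c+1)$ with $i<c$ become $(i,c)$. The $n-k+l-c-1$ pairs $(c,j)$ with $j>c+1$ become $(c+1,j)$. Thus
$$
A_q-A_r=2zt+2ht\,(n-k+2l-c-1)+h^2=2t\xi+h^2.
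$$
By Lemma 3(b), $A'_q-A'_r=-2(t-h)\xi-(\xi+h)^2+\xi^2=-2t\xi-h^2$. ∎

### 4.4. The Hecke correspondence

**Lemma 5.** *There is a smooth invariant divisor $\iota:\mathfrak P\hookrightarrow X'$ that is an equivariant $\mathbb P^1$-bundle $\rho:\mathfrak P\to Y$. Its fixed points are the $q$ with $s_cq\ne q$, and $q$ and $s_cq$ lie on the same fiber. At $q$, the tangent weight of the fiber is $-\xi_c(q)$ and the normal weight of $\mathfrak P$ is $\xi_c(q)+h$.*

*Proof.* Let $U$ be the sum of $V_{c-1}$, $V_{c+1}$ and the framing space at $c$. By the moment map equation, the arrows at $c$ form a complex
$$
V_c\xrightarrow{\ \rm out\ }U\xrightarrow{\ \rm in\ }V_c .
$$
By stability, the second map is onto.

At a fixed point, $\ker({\rm out})$ is spanned by the removable boxes of $\lambda$ and $\bar\lambda$ that lie in $V_c$. It is a line if $s_cq\ne q$, and zero otherwise. Every nonempty closed invariant subset of $X'$ contains a fixed point, so $\dim\ker({\rm out})\le1$ everywhere.

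Let $\mathfrak P$ be the closed locus where this kernel is a line $L$. Dividing by $L$ defines a map $\rho$ to the quiver variety $Y$ with $\mathsf v_c$ lowered by one. By (2) and the dimension formula for quiver varieties, $\dim Y=\dim X'-2$.

Conversely, for $y\in Y$ put $C_y=\ker({\rm in})/\operatorname{im}({\rm out})$. By (2), its dimension is $2+\dim\ker({\rm out})$. A one-dimensional quotient $L=\ker({\rm in})/K$ of $C_y$ gives a point of $X'$: replace the space at the vertex $c$ by $U/K$. At this new point $\ker({\rm out})$ has dimension $\dim C_y-1$. Therefore $\dim C_y=2$ for every $y$.

The two constructions work in families and are mutually inverse. So $\mathfrak P$ is the bundle of one-dimensional quotients of a rank two bundle on $Y$. In particular, it is a smooth divisor.

The points $q$ and $s_cq$ have the same image $y$, obtained by deleting the box in which they differ. The weights of $C_y$ are the weights of $L$ at these two points. Hence the fiber has tangent weight $d_c(q)-d_c(s_cq)=-\xi_c(q)$ at $q$.

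The symplectic forms make the weights of both $T_qX'$ and $T_yY$ invariant under $\chi\mapsto h-\chi$. So the fiber weight and the normal weight add up to $h$. ∎

**Corollary 2.** *The weights of $T_qX'$ are $\omega_l(q)$ and $h-\omega_l(q)$ for $1\le l\le k$.*

*Proof.* At $q=\{n-k+1,\dots,n\}$ the diagram $\bar\lambda$ is empty. The only summand of $T^{1/2}X'$ involving $z$ is then $\operatorname{Hom}(\mathcal V_{n-k},W^{(2)})$, with weights $h-\omega_l(q)$. With their partners $\omega_l(q)$, these are all $2k$ weights. By Lemmas 5 and 3(a), the statement passes from any $q$ to $s_cq$. ∎

### 4.5. Attracting sets and the stable envelope

The chamber for $X'$ is $(a_1,a_2)=(0,1)$, so the repelling weights at $q$ are the $\omega_l(q)$. Let $Z_q$ be the attracting cell of $q$, and let $Z=\bigsqcup_q Z_q$. We recall two facts from [MO, Section 3.2].

First, $X'$ is proper over an affine variety $X'_0$, and $Z$ is the preimage of the closed attracting set of $X'_0$. Second, the weight of the chamber cocharacter on an ample line bundle strictly decreases from $p$ to any other fixed point of $\overline{Z_p}$. On $\bigotimes_c\det\mathcal V_c$ this weight at $q$ is a constant minus $|q|$, by (3). So any fixed point $q\ne p$ of $\overline{Z_p}$ has $|q|>|p|$.

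The existence theorem for elliptic stable envelopes [AO, Sections 3–4] provides a meromorphic section $\operatorname{Stab}'(p)$ of $\mathcal L(G'-A'_p)$ with the following properties.

**(S1)** It becomes holomorphic after multiplication by a nonzero theta function of $(u,h)$ alone.

**(S2)** It is supported on the full attracting set of $p$. In particular, it vanishes on $X'\setminus Z$, and $T'_{p,q}=0$ unless $q=p$ or $|q|>|p|$.

**(S3)** $T'_{p,p}=D'_p$. This fixes its sign as in [RSVZ1].

By Lemma 4, the normalized envelopes are sections of
$$
\mathfrak M(q)=\mathcal L(G+G'_q+\Phi),\qquad \mathfrak M'(p)=\mathcal L(G_p+G'+\Phi).\tag{5}
$$
We write $M_p=(M_{p,q})_q$ for the tuple of components of $\mathbf{Stab}'(p)$. Thus $M_{p,q}=D_pT'_{p,q}$.

## 5. Recursion formula for the stable envelope of $X'$

### 5.1. Classes supported on the attracting set

We identify a class in $H^\bullet_{\mathsf T'}(X')$ with its tuple of fixed point restrictions. Let $I$ be the ideal of classes that vanish on $X'\setminus Z$. Since $Z$ is paved by the cells $Z_q$, the classes $[\overline{Z_q}]$ span $I$ over $\mathbb C[z,h]$.

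**Lemma 6.** *The ideal $I$ is preserved by the operator*
$$
(\partial_cf)_q=\frac{\xi_c(q)+h}{\xi_c(q)}\,\bigl(f_{s_cq}-f_q\bigr).
$$

*Proof.* By Lemma 5 and localization on $\mathbb P^1$, we have $\partial_c=\iota_*\rho^*\rho_*\iota^*$. Each fiber of $\rho$ maps to a point of the affine variety $X'_0$. So $Z\cap\mathfrak P$ is a union of fibers, and the composite preserves support in $Z$. ∎

Let $\mathcal O$ be the ring of holomorphic germs at $(u,z,h)=0$, with all nonzero germs in $(u,h)$ inverted. It is flat over $\mathbb C[z,h]$. Put $\mathcal I=I\otimes_{\mathbb C[z,h]}\mathcal O$.

**Definition 2.** A tuple $f=(f_q)$ of meromorphic functions of $(u,z,h)$ is *admissible* if:

- (i) $f_q$ has type $G'_q+C$ for a form $C$ independent of $q$;
- (ii) every polar component of $f_q$ that depends on $z$ lies in a divisor $\theta(z+mh)=0$ with $m\in\mathbb Z$;
- (iii) the germ of $f$ at the origin lies in $\mathcal I$.

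The tuple $M_p$ is admissible by (5), (S1), (S2) and (E3).

**Lemma 7.** *If $f$ is admissible and $f_p=D_pD'_p$ for some $p$, then $f=M_p$.*

*Proof.* The tuples $f$ and $M_p$ share a nonzero component, so they have the same form $C$. Thus $g=f-M_p$ is admissible. Suppose that $g\ne0$.

Write the germ of $g$ as $\sum_r b_r[\overline{Z_r}]$ with $b_r\in\mathcal O$. Choose $r$ with $b_r\ne0$ and $|r|$ minimal. Then $g_r=b_r\prod_l\omega_l(r)\ne0$. Hence $r\ne p$, and the germ of $g_r/D'_r$ lies in $\mathcal O$.

By (ii), a pole of $g_r/D'_r$ that depends on $z$ lies on a lattice translate of a hyperplane $z+mh=0$. By quasiperiodicity, there would then be a pole along the hyperplane itself. This hyperplane passes through the origin, and elements of $\mathcal O$ have no pole along it. So $g_r/D'_r$ is holomorphic in $z$.

By Lemma 4, its type is $Q(D_p)+A'_r-A'_p=Q(D_p)+A_p-A_r$. By (1), the part involving $z$ is
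$$
2z\Bigl(\sum_{i\in p}u_i-\sum_{i\in r}u_i\Bigr).
$$
Lemma 1 gives $g_r=0$, a contradiction. ∎

### 5.2. The recursion

For a tuple $f$, define
$$
(R_cf)_q(u)=\frac{\theta(h)\,\theta(\xi-t)\,f_q(s_cu)+\theta(t)\,\theta(\xi+h)\,f_{s_cq}(s_cu)}{\theta(\xi)\,\theta(t+h)},\qquad \xi=\xi_c(q).\tag{6}
$$
If $s_cq=q$, then $\xi=-h$ and (6) reduces to $(R_cf)_q(u)=f_q(s_cu)$.

**Lemma 8.** *If $f$ is admissible, so is $R_cf$.*

*Proof.* Condition (ii) follows from Lemma 3(a).

The two coefficients in (6) have types $-2t\xi-2th$ and $2h\xi-2th$. If $s_cq=q$, the second term vanishes. Otherwise Lemma 3(b) gives $G'_{s_cq}(s_cu)=G'_q(s_cu)-2(t+h)\xi$. In either case every nonzero term has type
$$
G'_q(s_cu)-2t\xi-2th+C(s_cu).
$$
Condition (i) now follows from Lemma 3(c).

For (iii), put $g(u)=f(s_cu)$. Its germ lies in $\mathcal I$, since $I$ does not involve $u$. We have
$$
\theta(t+h)\,R_cf=\phi(\xi_c)\,g+\psi(\xi_c)\,\partial_cg,
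$$
where
$$
\phi(x)=\frac{\theta(h)\theta(x-t)+\theta(t)\theta(x+h)}{\theta(x)},\qquad \psi(x)=\theta(t)\,\frac{\theta(x+h)}{x+h}\,\frac{x}{\theta(x)}.
$$
The numerator of $\phi$ vanishes at $x=0$ because $\theta$ is odd. So both functions are holomorphic near $x=t=h=0$.

By Weierstrass division by $\prod_q(x-\xi_c(q))$, we may replace $\phi$ and $\psi$ with polynomials in $x$ over $\mathcal O$. Multiplication by $\xi_c$ preserves $\mathcal I$ because $I$ is an ideal, and $\partial_c$ preserves it by Lemma 6. Finally, $\theta(t+h)$ is invertible in $\mathcal O$. ∎

**Proposition 1.** *If $|s_cp|\le|p|$, then $M_{s_cp}=R_cM_p$.*

*Proof.* Put $r=s_cp$. By Lemmas 7 and 8, it suffices to show that $(R_cM_p)_r=D_rD'_r$.

If $r=p$, this holds because $D_p$ is symmetric in $u_c$ and $u_{c+1}$.

Otherwise $c=r_l$ for some $l$, and $c+1\notin r$. By (S2) we have $M_{p,r}=0$. With $\xi=\xi_c(r)$, the definitions give
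$$
\frac{D'_r}{D'_p}=\frac{\theta(\xi+h)}{\theta(\xi)},\qquad \frac{D_r(u)}{D_p(s_cu)}=\frac{\theta(t)}{\theta(t+h)}.
$$
The product of these ratios is the second coefficient in (6), as required. ∎

## 6. Example: $n=4$, $k=2$

Write $u_{ij}=u_i-u_j$, and abbreviate $\{3,4\}$ to $34$, and so on. The tuple $M_{34}$ has one nonzero entry, $M_{34,34}=F_{34}\,\theta(z+h)\theta(z+2h)$. From $M_{23}=R_3R_2M_{34}$ we get
$$
M_{23,34}=\theta(h)\,\theta(z+2h)\,\theta(z+h+u_{24})\,\theta(u_{21}+h)\,\theta(u_{31}+h)\,\theta(u_{34}+h),
$$
in agreement with the corresponding entry in [RSVZ1, Section 8]. From $M_{12}=R_2R_1M_{23}$ we get
$$
\begin{aligned}
M_{12,34}=\frac{\theta(h)^2}{\theta(z+h)}\Bigl[\,&\theta(z+2h)\,\theta(z+h+u_{14})\,\theta(z+h+u_{23})\,\theta(u_{13}+h)\,\theta(u_{24}+h)\\
&+\theta(z)\,\theta(z+2h+u_{13})\,\theta(z+2h+u_{24})\,\theta(u_{14})\,\theta(u_{23})\Bigr].
\end{aligned}
$$
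No denominator involves $u$, and the bracket vanishes at $z=-h$. So this entry is entire, as Proposition 2 shows in general.

## 7. Proof of Theorem 1

We fix $q$ and show that the functions $M_{p,q}/D'_q$, indexed by $p$, satisfy Definition 1. Condition 1 holds by (5) and (S3). The next two subsections give conditions 2 and 3.

### 7.1. Divisibility and holomorphicity

**Proposition 2.** *The functions $M_{p,q}/F_p$ are entire.*

*Proof.* We first show, by descending induction on $|p|$, that their poles lie on divisors $\theta(z+mh)=0$.

For $p=\{n-k+1,\dots,n\}$ we have $D_p=F_p$. By (S2) and (S3), $M_{p,q}/F_p=\delta_{p,q}D'_p$, which is entire.

Any other subset is of the form $r=s_cp$ with $|r|<|p|$. In this case $F_p(s_cu)=-\theta(t+h)F_r(u)$, so Proposition 1 gives
$$
M_r/F_r=-\theta(t+h)\,R_c(M_p/F_p).
$$
The factor $\theta(t+h)$ cancels the one in (6). The only new denominators are $\theta(\xi_c(q))$ with $s_cq\ne q$, and these have the required form.

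On the other hand, $M_{p,q}/F_p$ is holomorphic in $z$ by (S1). So it has no poles at all. ∎

### 7.2. GKM conditions

**Proposition 3.** *We have $M_p=M_{(ij)p}$ on $u_i=u_j$.*

*Proof.* We may assume that $i<j$, $i\in p$ and $j\notin p$. Put $p'=(ij)p$, and argue by descending induction on $|p|$.

If $j=i+1$, then $M_p=R_iM_{p'}$. At $t=0$ formula (6) is the identity on entire tuples, and we are done.

If $j>i+1$, let $c$ be the largest element of $p$ below $j$. Then $i\le c<j$ and $c+1\notin p$, so $|s_cp|>|p|$. Since $(c,c+1)\ne(i,j)$, we have $c\in p'$ or $c+1\notin p'$, so $|s_cp'|\ge|p'|$. Proposition 1 gives
$$
M_p-M_{p'}=R_c\bigl(M_{s_cp}-M_{s_cp'}\bigr).
$$
The sets $s_cp$ and $s_cp'$ differ by the transposition of $s_c(i)<s_c(j)$, with $s_c(i)\in s_cp$. By induction, $(M_{s_cp}-M_{s_cp'})(s_cu)$ vanishes on $u_i=u_j$. The coefficients of $R_c$ have no pole along this hyperplane, so $M_p-M_{p'}$ vanishes there too. ∎

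By Lemma 2 we conclude that
$$
\mathbf{Stab}(q)|_p=M_{p,q}=\mathbf{Stab}'(p)|_q.\tag{7}
$$
This proves Corollary 1.

### 7.3. The Mother function

With the parameters identified by (4), the Künneth formula gives
$$
\mathrm{Ell}_{\mathsf T\times\mathsf T'}(X\times X')=\mathsf E_{\mathsf T}(X)\times_{\mathcal B}\mathsf E_{\mathsf T'}(X').
$$
This scheme is finite and flat over $\mathcal B$, so (E1) applies to it. Define
$$
\mathfrak M=\mathcal L(G+G'+\Phi).
$$
By (5), this line bundle has the required restrictions.

Let $\Delta$ and $\Delta'$ be the unions of the walls of $X$ and of $X'$. The walls of $X$ do not involve $z$. By Corollary 2, each wall of $X'$ has the form $z+mh=0$. Hence $\Delta'$ meets $\Delta$, and every other divisor independent of $z$, in codimension two.

The section $\mathbf{Stab}(q)$ is holomorphic, since its components are entire and satisfy the GKM conditions. The section $\mathbf{Stab}'(p)$ is holomorphic off $\Delta'$ by (E2) and Proposition 2. By (S1) it is also holomorphic off a divisor independent of $z$. So it is holomorphic everywhere by (E1).

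Over $\mathcal B\setminus\Delta'$, the fiber product is a disjoint union of copies of $\mathsf E_{\mathsf T}(X)$ indexed by $q$. There the sections $\mathbf{Stab}(q)$ form a holomorphic section of $\mathfrak M$. In the same way, the sections $\mathbf{Stab}'(p)$ form one over $\mathcal B\setminus\Delta$. By (7), the two agree on the overlap.

Since $\Delta\cap\Delta'$ has codimension two, (E1) extends them to a holomorphic section $\mathfrak m$ over all of $\mathcal B$. Its restrictions equal $\mathbf{Stab}(q)$ and $\mathbf{Stab}'(p)$ over a dense open subset of $\mathcal B$, and hence everywhere. This proves Theorem 1. ∎
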